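\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{theorem}[lemma]{Theorem}
\newcommand\dem{\noindent{\it Proof.}\ }
\newcommand\findem{\hfill$\square$\medskip}

\newcommand\ZZ{\mathbb Z}
\newcommand\GG{\mathbb G}
\newcommand\TT{\mathbb T}
\newcommand\bbA{\mathbb A}
\newcommand\Xv{\mathbb X^\vee}
\newcommand\Ql{\overline{\mathbb Q}_\ell}
\newcommand\calM{\mathcal M}
\newcommand\calO{\mathcal O}
\newcommand\calE{\mathcal E}
\newcommand\frakt{\mathfrak t}
\newcommand\frakc{\mathfrak c}
\newcommand\wU{\widetilde U}
\newcommand\mun{\boldsymbol\mu_n}
\newcommand\Aut{\operatorname{Aut}}
\newcommand\End{\operatorname{End}}
\newcommand\Pic{\operatorname{Pic}}
\newcommand\SL{\operatorname{SL}}
\newcommand\geo{{\rm geo}}

\begin{document}
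\title{Endoscopic support and roots of line bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Ng\^o's theorem that the $[\kappa]$-part of the
perverse cohomology of the elliptic Hitchin fibration is supported on the
Hitchin bases of unramified endoscopic groups. It uses Hecke modifications at
regular semisimple points and one homotopy, obtained from roots of a line
bundle. No description of centralisers along the discriminant is needed.
\end{abstract}

\bigskip
The purpose of this article is to simplify the proof of the main result of
\cite{N1}, Theorem 10.4 there and Theorem \ref{main} below.

Let $G$ be a reductive group scheme over a curve $X$, and let
$f:\calM\to\bbA$ be the elliptic part of its Hitchin fibration. The perverse
cohomology of $f$ has a decomposition
$$ {}^p{\rm H}^j(Rf_*\Ql)=\bigoplus_{[\kappa]}
   {}^p{\rm H}^j(Rf_*\Ql)_{[\kappa]} $$
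indexed by orbits of elements of finite order in the dual torus. The theorem
says that {\em a point $a$ in the support of the $[\kappa]$-part comes from an
unramified endoscopic group $H$ attached to $\kappa$}. It is easy to see that
the monodromy of the cameral cover of $a$ fixes $\kappa$. The difficulty is to
show that this monodromy becomes unramified modulo the Weyl group $W_H$.

Ng\^o proves this by studying the Picard stack $P_a$ of torsors under the
regular centraliser. He uses the description of that group scheme by Donagi
and Gaitsgory \cite{DG}, N\'eron models, two lemmas of Kottwitz, and an
embedding of $G$ in a group with connected centre \cite[7.5]{K}. In \cite{N2}
he determines $\pi_0(P_a)$ completely and again deduces the support from it.
The later treatments known to us follow this route or quote its conclusion;
see \cite[\S9.2]{Wa} and \cite[\S14.4]{HD}.

The proof given here uses none of these tools, nor the stack $P_a$. Suppose
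for the moment that $G$ is split, and put $n=|W|$. Cocharacters act on Hitchin
pairs by Hecke modification at unramified points of the cameral cover. A
coweight $\omega$ of the adjoint group does not act. However, one can modify by
$\omega$ at a point $u$ and by $-\omega$ at a point $v$, once an $n$-th root of
the line bundle on $X$ defined by the images of $u$ and $-v$ has been chosen.
As $u$ moves, these roots form {\em an \'etale cover $Y'$ of the complete curve
$X$}. If $u$ can travel from $v$ to $wv$ while the root returns to its initial
value, then modification by $w^{-1}\omega-\omega$ is homotopic to the identity.
So $\kappa$ is trivial on all these elements, which forces $w\in W_H$. The
monodromy therefore lies in $W_H$ after pull-back to $Y'$, as required.

Several ingredients are borrowed. The Hecke modifications are those of
\cite[6.8]{N1}, a statement that Ng\^o credits to Drinfeld. Lattice actions
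parametrised by the cameral cover also occur in Yun's work \cite{Y}. Lemma
\ref{homotopy} is a form of the homotopy lemma of Laumon and Ng\^o
\cite[3.2]{LN}. Lemma \ref{affine} is the classical argument behind Steinberg's
connectedness theorem \cite{St}. The closest precedent for our use of the
Jacobian is the computation by Hausel and Pauly \cite{HP} of the components of
Prym varieties for $\SL(m)$ in terms of $m$-torsion line bundles. Our
contribution is the homotopy of Proposition \ref{key}, which works for every
$G$ and replaces the computation of $\pi_0(P_a)$. Sections 1--3 construct the
decomposition, and Sections 4 and 5 prove the theorem.

\section{Hitchin pairs and their twists}

In this section we fix notation and describe the automorphisms of the Hitchin
fibration that will be used.

Let $k$ be a finite field or its algebraic closure, $X$ a smooth projective
geometrically connected curve over $k$, and $D$ a divisor on $X$. Let $G$ be a
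group scheme over $X$ that is \'etale-locally isomorphic to a pinned split
connected reductive group $\GG$. Write $\TT$ for the maximal torus of $\GG$,
$\frakt$ for its Lie algebra, $\Xv$ for its cocharacter lattice, $\Phi$ for the
roots and $W$ for the Weyl group. {\em We assume that $n=|W|$ is invertible in
$k$.}

The ${\rm Out}(\GG)$-torsor of $G$ reduces to a pointed connected Galois cover
$\pi:Y\to X$ with finite group $\Theta\subset{\rm Out}(\GG)$. Put
$W'=W\rtimes\Theta$. Over $\bar k$ one replaces $Y$ by its marked component,
whose group $\Theta_\geo$ is normal in $\Theta$. Set
$$\frakt_D=\frakt\otimes\calO_X(D),\qquad \frakc_D=(Y\times_X\frakt_D)/W'.$$
A Hitchin pair $(E,\varphi)$ consists of a $G$-torsor $E$ and a section
$\varphi$ of ${\rm ad}(E)(D)$. Its characteristic is a section $a$ of
$\frakc_D$. Let $U_a\subset X$ be the open set where $a$ is regular semisimple.
The pull-back of $Y\times_X\frakt_D$ to $U_a$ is a $W'$-torsor $\wU_a$. A
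geometric point $a$ is {\em elliptic} if $U_a\neq\emptyset$ and the stabiliser
$\Sigma\subset W'$ of a connected component of $\wU_a$ has finite coinvariants
in $\Xv$, or equivalently no non-zero invariants.

We denote by $\bbA$ the elliptic open subset of the Hitchin base, by
$f:\calM\to\bbA$ the Hitchin morphism above it, and we fix
$$K={}^p{\rm H}^j(Rf_*\Ql).$$
The statement of the theorem presupposes that the elliptic locus is open and
that $Rf_*\Ql$ is constructible on it, $f$ being of finite type there (see
\cite[II.4]{Fa} and \cite[\S6.1]{N2}). This is the setting of \cite{N1}. No
other property of $f$ will be used.

The $U_a$ form an open subset $U\subset X\times\bbA$, and the $\wU_a$ form a
$W'$-torsor $p:\wU\to U$. It factors through a $W$-torsor
$r:\wU\to Y\times_XU$. The projection $q:\wU\to\bbA$ is smooth and surjective
of relative dimension one. For an $\bbA$-scheme $S$, a subscript $S$ denotes
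base change, and $X_S=X\times S$.

To a $W'$-lattice $\Lambda$ we attach the torus $T(\Lambda)$ over $U$ whose
local sections are the $W'$-equivariant maps from $\wU$ to
$\Lambda\otimes\GG_m$. Put $J=T(\Xv)$. The centre $Z=Y\times^\Theta Z(\GG)$ of
$G$ is defined on all of $X$, and over $U$ it is a subgroup of $J$.

\begin{lemma}\label{centraliser}
For $(E,\varphi)\in\calM(S)$ there is a homomorphism $J\to\Aut(E,\varphi)$ over
$U_S$. It is functorial in the pair and in $S$, and it extends the action of
$Z$.
\end{lemma}

\dem Work locally and trivialise $\calO_X(D)$. A point $z$ of $\wU_S$ is a pair
$(y,t)$. Here $y\in Y$ gives an outer class of isomorphisms from $\GG$ to $G$,
hence to its inner form $\Aut(E)$, and $t\in\frakt$ is regular with the same
characteristic as $\varphi$. Regular semisimple elements with the same
characteristic are \'etale-locally conjugate, and the centraliser of $t$ in
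$\GG^{\rm ad}$ is the image of $\TT$. So there is locally an isomorphism
$\psi:\GG\to\Aut(E)$ in the class $y$ with $d\psi(t)=\varphi$, and its
restriction $\psi_z$ to $\TT$ does not depend on the choice of $\psi$. For
$\gamma\in W'$ we have $\psi_{\gamma z}=\psi_z\circ\gamma^{-1}$. Hence, for a
section $s$ of $J$, the automorphism $\psi_z(s(z))$ descends to $U_S$. The
stated properties are visible on this formula. \findem

\begin{definition}
A {\em twisting datum} over $S$ consists of an open set $V\subset X_S$ with
$U_S\cup V=X_S$, a $J$-torsor $Q$ on $U_S$, a $Z$-torsor $R$ on $V$, and a
$Z$-equivariant map $R\to Q$ over $U_S\cap V$.
\end{definition}

Given such a datum, twist a Hitchin pair by $Q$ on $U_S$ and by $R$ on $V$. The
map $R\to Q$ identifies the two results on the intersection, so they glue to a
Hitchin pair with the same characteristic. This construction commutes with base
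change and turns products of torsors into composition. It therefore defines an
$S$-automorphism of $\calM_S$.

\section{Homotopy}

In this section we record how a family of automorphisms acts on $K$. Consider
the constructible sheaf of algebras $\calE=\mathcal H^0R\mathcal Hom(K,K)$ on
$\bbA$. Recall that a section of a constructible $\Ql$-sheaf is determined by
its values at $\bar k$-points, that the set where it vanishes is open, and that
sections descend along smooth surjections.

\begin{lemma}\label{homotopy}
Let $\beta:B\to\bbA$ be smooth. A $B$-automorphism $\tau$ of $\calM_B$ defines
an element $[\tau]$ of $\End(\beta^*K)=\Gamma(B,\beta^*\calE)$, which is
multiplicative in $\tau$ and depends only on its isomorphism class. Moreover:
\begin{enumerate}
\item for any morphism $g:B'\to B$ of smooth $\bbA$-schemes,
$[g^*\tau]=g^*[\tau]$;
\item for $a\in\bbA(\bar k)$, the value $[\tau](b)\in\calE_a$ is constant as $b$
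runs through a connected component of $B_a$.
\end{enumerate}
\end{lemma}

\dem Since $K$ is perverse, $R\mathcal Hom(K,K)$ has no cohomology in negative
degrees \cite[2.1.21]{BBD}. Its formation commutes with smooth pull-back, whence
$\End(\beta^*K)=\Gamma(B,\beta^*\calE)$.

By smooth base change, $\tau$ acts on $\beta^*Rf_*\Ql$. The functor $\beta^*$ is
perverse $t$-exact up to a shift \cite[4.2.4]{BBD}. So this action induces a
unique compatible action on the pull-backs of the perverse truncations, and
then on $\beta^*K$. The action on $\beta^*Rf_*\Ql$ commutes with $g^*$ by
transitivity of the base change maps, and uniqueness gives (1). Assertion (2)
holds because $\beta^*\calE$ is constant on $B_a$. \findem

\section{Hecke modifications and the summands $K_{[\kappa]}$}

In this section we construct the decomposition of $K$. We identify $p_*\GG_m$
with $T(\ZZ[W'])$ by sending an invertible function $g$ to the map
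\begin{equation}\label{regular}
z\longmapsto\sum_{\gamma\in W'}[\gamma]\otimes g(\gamma^{-1}z).
\end{equation}
Under this identification, $g\mapsto g\circ\gamma^{-1}$ is right multiplication
by $\gamma^{-1}$ on $\ZZ[W']$. For $\lambda\in\Xv$, the map $m\mapsto m\lambda$
from $\ZZ[W']$ to $\Xv$ gives a homomorphism $N_\lambda:p_*\GG_m\to J$.

Let $z\in\wU(S)$. Its graph is a Cartier divisor in $\wU_S$, and the line bundle
$\calO(z)$ is a $p_*\GG_m$-torsor on $U_S$. Let $Q$ be its push-out by
$N_\lambda$, and let $V$ be the complement of the image of the graph in $X_S$.
The canonical section $1$ of $\calO(z)$ trivialises $Q$ over $U_S\cap V$. Taking
$R$ trivial, we obtain a twisting datum and hence an automorphism
$h(z,\lambda)$ of $\calM_S$. We have
\begin{equation}\label{relations}
h(z,\lambda+\lambda')\simeq h(z,\lambda)h(z,\lambda'),\qquad
h(\gamma z,\gamma\lambda)\simeq h(z,\lambda).
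\end{equation}
The second relation holds because $g\mapsto g\circ\gamma^{-1}$ carries
$(\calO(z),1)$ to $(\calO(\gamma z),1)$, and its composite with
$N_{\gamma\lambda}$ is $N_\lambda$.

Taking $S=\wU$ with its tautological point, we get an action of $\Xv$ on $q^*K$.
Its value at $z\in\wU_a(\bar k)$ is a homomorphism
$$h_z:\Xv\longrightarrow\calE_a^\times .$$
By Lemma \ref{homotopy} and (\ref{relations}), $h_z$ depends only on the
connected component of $z$ in $\wU_a$, and
$h_{\gamma z}(\gamma\lambda)=h_z(\lambda)$. If $\Sigma$ is the stabiliser of that
component, it follows that
\begin{equation}\label{monodromy}
h_z(\sigma\lambda-\lambda)=1\qquad(\sigma\in\Sigma,\ \lambda\in\Xv).
\end{equation}

We regard elements of finite order of the dual torus as characters
$\kappa:\Xv\to\Ql^\times$, and write $[\kappa]$ for the $W'$-orbit of $\kappa$.

\begin{proposition}\label{decomposition}
The action of $\Xv$ on $q^*K$ factors through a finite quotient. There is a
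unique decomposition $K=\bigoplus_{[\kappa]}K_{[\kappa]}$ such that
$q^*K_{[\kappa]}$ is the sum of the isotypic parts of $q^*K$ for the characters
in $[\kappa]$. If $a\in\bbA(\bar k)$ lies in the support of $K_{[\kappa]}$, there
is a point $z\in\wU_a(\bar k)$ such that $\kappa$ is trivial on $\ker h_z$.
\end{proposition}

\dem By ellipticity $\sum_{\sigma\in\Sigma}\sigma\lambda=0$, so
(\ref{monodromy}) gives $h_z(|\Sigma|\lambda)=1$. As this holds at every $z$,
the action factors through $\Xv/|W'|\Xv$.

Let $e_\kappa\in\Gamma(\wU,q^*\calE)$ be the projector on the $\kappa$-isotypic
part. Its value $e_\kappa(z)$ is locally constant on $\wU_a$, and
$e_{\gamma\kappa}(\gamma z)=e_\kappa(z)$. Since $W'$ permutes the components of
$\wU_a$ transitively, the value of
$e_{[\kappa]}=\sum_{\kappa'\in[\kappa]}e_{\kappa'}$ at $z$ depends only on $a$.
So the two pull-backs of $e_{[\kappa]}$ to $\wU\times_\bbA\wU$ agree, and it
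descends uniquely to $\Gamma(\bbA,\calE)=\End(K)$. The resulting idempotents are
orthogonal with sum $1$, and their images are the $K_{[\kappa]}$.

If $e_{[\kappa]}(a)=0$, then $K_{[\kappa]}$ vanishes near $a$. Otherwise
$e_{\gamma\kappa}(z')\ne0$ for some $\gamma\in W'$ and some $z'$ above $a$, so
$e_\kappa(z)\ne0$ for $z=\gamma^{-1}z'$. The last assertion follows from
$h_z(\lambda)e_\kappa(z)=\kappa(\lambda)e_\kappa(z)$. \findem

This is the decomposition of \cite{N1}. In \cite[6.8, 8.4]{N1} one chooses an
\'etale-local section $z$ of $q$, with image $x$ in $X$, and lets $\lambda$ act
through the torsor obtained by gluing $\lambda_*\calO(x)$ on the formal
neighbourhood of $x$ to the trivial torsor elsewhere. One then groups the
isotypic parts by $W'$-orbits. On that formal neighbourhood $\wU$ is split, and
$\calO(z)$ is $\calO(x)$ on the sheet through $z$ and is trivial on the other
sheets. So that torsor acts by $h(z,\lambda)$.

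\section{Coweights and roots of line bundles}

In this section $k$ is algebraically closed. We produce further elements of
$\ker h_z$.

A {\em coweight} is an element $\omega$ of the $\mathbb Q$-span of the coroots
such that $\langle\alpha,\omega\rangle\in\ZZ$ for all $\alpha\in\Phi$. It need not
belong to $\Xv$. But $w\omega-\omega$ lies in the coroot lattice for every
$w\in W$, as one checks on reflections. Since $\sum_{w\in W}w\omega=0$, the
element $n\omega$ lies in the coroot lattice too.

\begin{lemma}\label{roots}
Let $y_0\in Y(k)$. There are a connected finite \'etale cover $y:Y'\to Y$, a
point $y_0'$ above $y_0$, an open neighbourhood $Y^\circ\subset Y'$ of $y_0'$, and
a line bundle $L$ on $Y\times Y^\circ$ with an isomorphism
$$\iota:L^{\otimes n}\simeq\calO(y-y_0),$$
such that the pair $(L,\iota)$ is trivial on $Y\times\{y_0'\}$. Here $y$ and $y_0$
also denote the graphs of the corresponding maps $Y^\circ\to Y$.
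\end{lemma}

\dem Multiplication by $n$ on $\Pic^0(Y)$ is finite \'etale. Pull it back by the
Abel--Jacobi map based at $y_0$, and let $Y'$ be the component of
$y_0'=(y_0,0)$. Let $L$ be the pull-back of a Poincar\'e bundle. Then
$L^{\otimes n}$ and $\calO(y-y_0)$ differ by a line bundle coming from $Y'$, which
is trivial on some neighbourhood $Y^\circ$ of $y_0'$. Above $y_0'$ the bundle $L$
is trivial and $\iota$ is a scalar. Rescaling the trivialisation makes this
scalar $1$. \findem

\begin{proposition}\label{key}
Let $z\in\wU_a(k)$, let $y_0$ be its image in $Y$, and take $Y'$ as in Lemma
\ref{roots}. Suppose that $w\in W$ stabilises the connected component of
$(z,y_0')$ in $\wU_a\times_YY'$. Then
$$h_z(w^{-1}\omega-\omega)=1\quad\hbox{for every coweight }\omega.$$
\end{proposition}

\dem We first make $\omega$ act on a norm-one torus. Let $I$ be the kernel of
$\ZZ[W']\to\ZZ[\Theta]$. Then $T(I)$ is the kernel of the norm
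$p_*\GG_m\to\pi_*\GG_m$ along $r$. The lattice $I$ is spanned by the elements
$[\gamma w']-[\gamma]$ with $\gamma\in W'$ and $w'\in W$. So $m\mapsto m\omega$
sends $I$ into $\Xv$, and defines a homomorphism
$$\nu:T(I)\longrightarrow J.$$
It has the following two properties.
\begin{enumerate}
\item[(a)] For $w'\in W$, the map $\delta_{w'}:g\mapsto(g\circ w'^{-1})/g$ sends
$p_*\GG_m$ into $T(I)$, and $\nu\circ\delta_{w'}=N_{w'^{-1}\omega-\omega}$.
\item[(b)] As $r$ has degree $n$, the torus $T(I)$ contains $\pi_*\mun$. On this
subgroup $\nu$ is the restriction of a homomorphism $\zeta:\pi_*\mun\to Z$
{\em defined on all of $X$}.
\end{enumerate}
Property (a) holds because $\delta_{w'}$ is right multiplication by
$[w'^{-1}]-[1]$. For (b), let $c$ be a local section of $\pi_*\mun$. Since
$c^n=1$, the value of (\ref{regular}) at a point above $\eta\in Y$ can be written
$$\sum_{\theta\in\Theta}\Bigl(\sum_{w'\in W}[\theta w']-n[\theta]\Bigr)\otimes
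c(\theta^{-1}\eta)\ \in\ I\otimes\GG_m .$$
Its image under $\nu$ is
$$\prod_{\theta\in\Theta}(-n\theta\omega)\bigl(c(\theta^{-1}\eta)\bigr)\ \in\ \TT.$$
Every root is trivial on this element, because
$\langle\alpha,\theta\omega\rangle\in\ZZ$ and $c^n=1$. The formula makes sense for
every $\eta\in Y$ and is $\Theta$-equivariant, so it defines $\zeta$.

We now construct a family of automorphisms. Let $S$ be the fibre of $\wU\to Y$
above $y_0$. It is \'etale over $\bbA$ and contains $z$. The scheme
$$B=S\times_\bbA(\wU\times_YY^\circ)$$
is smooth over $\bbA$. Its two factors give points $v,u\in\wU(B)$, lying above
$y_0$ and $y$ respectively. On $\wU_B$ consider the line bundle
$$\calO(u-v)\otimes r^*L^{-1}.$$
Its norm along $r$ is $\calO(y-y_0)\otimes L^{-n}$, which $\iota$ trivialises. Its
local generators of norm one therefore form a $T(I)$-torsor $Q_0$ on $U_B$.

Let $V$ be the complement in $X_B$ of the images of $u$ and $v$, so that
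$U_B\cup V=X_B$. Above $V$ the canonical rational section $1$ of $\calO(y-y_0)$ is
a generator. The local generators $c$ of $L^{-1}$ with $\iota(c^{-n})=1$ form a
$\pi_*\mun$-torsor $R_0$ on $V$. Over $U_B\cap V$ the rule $c\mapsto1\otimes r^*c$
is an equivariant map $R_0\to Q_0$. Push $Q_0$ out by $\nu$ and $R_0$ by $\zeta$.
By (b) we get a twisting datum, and hence an automorphism $\tau$ of $\calM_B$.

Finally we restrict $\tau$ to the sections
$$b_{w'}:S\to B,\qquad s\mapsto(s,w's,y_0')\qquad(w'\in W).$$
Along $b_{w'}$ the pair $(L,\iota)$ is trivial. So $R_0$ is trivial, and $Q_0$ is
the torsor of norm-one generators of $\calO(w'v-v)$, trivialised over $U_S\cap V$
by the section $1$. This is the push-out of $(\calO(v),1)$ by $\delta_{w'}$. By
(a),
$$b_{w'}^*\tau\simeq h(v,w'^{-1}\omega-\omega),$$
and Lemma \ref{homotopy}(1) gives
$[\tau](b_{w'}(z))=h_z(w'^{-1}\omega-\omega)$.

The fibre of $B\to S$ at $z$ is $\wU_a\times_YY^\circ$, a dense open subset of the
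smooth curve $\wU_a\times_YY'$. By hypothesis $b_w(z)$ and $b_1(z)$ therefore lie
in the same connected component of $B_a$. Lemma \ref{homotopy}(2) now gives
$h_z(w^{-1}\omega-\omega)=h_z(0)=1$. \findem

\section{Endoscopic groups and the support}

In this section we deduce the theorem. Let $\kappa$ be a character of finite
order of $\Xv$, let $W'_\kappa$ be its stabiliser in $W'$, and let $W_H$ be the
group generated by the reflections $s_\alpha$ with $\kappa(\alpha^\vee)=1$. It is
a normal subgroup of $W'_\kappa$.

\begin{lemma}\label{affine}
If $w\in W$ satisfies $\kappa(w^{-1}\omega-\omega)=1$ for all coweights $\omega$,
then $w\in W_H$.
\end{lemma}

\dem View the values of $\kappa$ as complex roots of unity. Choose $\xi$ in the
real span of $\Phi$ such that
$\kappa(\lambda)=\exp(2\pi i\langle\xi,\lambda\rangle)$ on the coroot lattice. The
hypothesis says that $w\xi-\xi$ pairs integrally with all coweights, so it
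belongs to $\ZZ\Phi$. Thus $x\mapsto wx-(w\xi-\xi)$ is an element of
$\ZZ\Phi\rtimes W$ that fixes $\xi$.

This group is the affine Weyl group generated by the reflections in the
hyperplanes $\langle x,\alpha^\vee\rangle=m$, for $\alpha\in\Phi$ and $m\in\ZZ$. The
stabiliser of a point is generated by the reflections in those hyperplanes that
contain it \cite[V.3.3, Prop.~2, and VI.2.1]{Bou}. For a hyperplane through
$\xi$ we have $\kappa(\alpha^\vee)=1$. Taking linear parts gives $w\in W_H$.
\findem

The following definition is that of \cite[10.2]{N1}. It is made over $\bar k$,
so that $\Theta$ stands for $\Theta_\geo$.

\begin{definition}
A {\em geometric unramified endoscopic datum} is a pair $(\kappa,\rho)$, where
$\rho:\pi_1(X)\to W'_\kappa/W_H$ is a homomorphism lifting the monodromy
$\pi_1(X)\to\Theta$ of $Y$.
\end{definition}

Equivalently, $\rho$ is a pointed $W'_\kappa/W_H$-torsor $X_\rho\to X$ with an
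equivariant pointed $X$-morphism $X_\rho\to Y$. The endoscopic group $H_\rho$ is
the quasi-split form, defined by $X_\rho$, of the group with maximal torus $\TT$
and roots $\{\alpha:\kappa(\alpha^\vee)=1\}$. Its Hitchin base $\bbA_{H_\rho}$ is
the space of sections over $X$ of
$$\frakc_{\rho,D}=(X_\rho\times_X\frakt_D)/W'_\kappa .$$
(In \cite{N1} the same quotient is written using one component of $X_\rho$.) The
finite morphism $\frakc_{\rho,D}\to\frakc_D$ induces the map from $\bbA_{H_\rho}$
to the Hitchin base of $G$.

\begin{theorem}[Ng\^o]\label{main}
Assume that the characteristic of $k$ does not divide $|W|$. The summand
$K_{[\kappa]}$ of ${}^p{\rm H}^j(Rf_*\Ql)$ is supported on the union of the images
of the $\bbA_{H_\rho}$, for the geometric unramified endoscopic data
$(\kappa',\rho)$ with $\kappa'\in[\kappa]$. When $k=\bar k$, the data with
$\kappa'=\kappa$ suffice. In particular $K_{[\kappa]}=0$ if the $W$-orbit of
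$\kappa$ is not stable under $\Theta_\geo$.
\end{theorem}

The further hypothesis of \cite[10.4]{N1}, that $W\rtimes\Theta_\geo$ has no
invariants in $\Xv$, holds as soon as $\bbA$ is non-empty, so we have omitted it.

\medskip
\dem The cover $\wU$ formed over $\bar k$ is the part of $\wU\otimes\bar k$ above
the marked component of $Y\otimes\bar k$, and it carries the same Hecke
modifications. So $K_{[\kappa]}$ becomes over $\bar k$ the sum of the summands
indexed by the $W\rtimes\Theta_\geo$-orbits in $[\kappa]$. We may therefore assume
$k=\bar k$. As $\pi_1(X)$ is topologically finitely generated, there are finitely
many $\rho$. The union of the images is then constructible, and it suffices to
treat a closed point $a$ of the support.

By Proposition \ref{decomposition}, choose $z\in\wU_a(k)$ such that $\kappa$ is
trivial on $\ker h_z$. Let $C$ be the component of $z$ in $\wU_a$. By
(\ref{monodromy}) its stabiliser fixes $\kappa$. Hence the union $C_\kappa$ of the
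$W'_\kappa$-translates of $C$ is a $W'_\kappa$-torsor over $U_a$.

Take $Y'$ as in Proposition \ref{key}, and put $Y'_a=Y'\times_XU_a$. Let $C'$ be
the component of $(z,y_0')$ in the $W$-torsor $\wU_a\times_YY'\to Y'_a$, and let
$\Sigma'\subset W$ be its stabiliser. Proposition \ref{key} and Lemma \ref{affine}
show that $\Sigma'\subset W_H$. The projection $C'\to C_\kappa$ therefore induces
a $U_a$-morphism
$$Y'_a=C'/\Sigma'\longrightarrow C_\kappa/W_H .$$
Thus the function field of one component of $C_\kappa/W_H$ embeds in that of $Y'$,
and so {\em is unramified at every point of $X$}. All the components are
isomorphic over $U_a$. Consequently the normalisation $X_\rho$ of $X$ in
$C_\kappa/W_H$ is a $W'_\kappa/W_H$-torsor over $X$. The equivariant map
$C_\kappa/W_H\to Y$ extends to $X_\rho$, and it is surjective because $Y$ is
connected. A point of $X_\rho$ above the base point of $Y$ now gives an endoscopic
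datum $(\kappa,\rho)$.

The map $C_\kappa\to X_\rho\times_X\frakt_D$ is $W'_\kappa$-equivariant. On passing
to quotients it gives a section of $\frakc_{\rho,D}$ over $U_a$ that lifts $a$.
Since $\frakc_{\rho,D}\to\frakc_D$ is finite, this lift extends to $X$ by the
valuative criterion of properness. So $a$ lies in the image of $\bbA_{H_\rho}$.

Finally, if a datum $(\kappa',\rho)$ exists, the stabiliser of $\kappa'$ in
$W\rtimes\Theta_\geo$ maps onto $\Theta_\geo$. This means that $W\kappa'$ is stable
under $\Theta_\geo$. As $\Theta_\geo$ is normal in $\Theta$, the same then holds
for every element of $[\kappa']$. \findem

\section{An example: $\SL(2)$}

We close by describing the homotopy for $G=\SL(2)$ over $\bar k$. Here $Y=X$ and
$n=2$. A Hitchin pair is a rank two bundle $E$ with trivial determinant and a
traceless field $\varphi$. The curve $\wU_a$ is the unramified part of the
spectral curve $t^2=a$, and its points correspond to eigenlines of $\varphi$.

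Take $\omega=\alpha^\vee/2$. The automorphism $\tau$ of Proposition \ref{key}
allows a pole along the eigenline $u$ and imposes a zero along the eigenline $v$.
This changes the determinant by $\calO(y-y_0)$, and tensoring with $L^{-1}$
restores it. When $L$ is trivial, $\tau$ is the identity for $u=v$, and it is
modification by $-\alpha^\vee$ when $u$ is the other eigenline above $y_0$.

If $a$ has a zero of odd order, the spectral curve stays irreducible over every
connected \'etale cover of $X$. These two automorphisms are then homotopic, so
$\Xv=\ZZ\alpha^\vee$ acts trivially near $a$. Hence the summands with $\kappa\ne1$
are supported where the divisor of $a$ is even, that is, where $a=b^2$ for a
section $b$ of $\mathcal L(D)$ with $\mathcal L^{\otimes2}\simeq\calO_X$. These are
the loci found in \cite[\S11]{N1} by means of N\'eron models.

\end{document}
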